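\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\Dc}{{\cal D}_{\rm c}}
\newcommand{\Dp}{{\cal D}_{\rm ph}}
\begin{document}
\begin{center}
{\Large\bf Proof of bottleneck suppression for interacting
microcavity polaritons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The isotropic Boltzmann kinetics of pumped cavity polaritons is
treated analytically, with both acoustic-phonon and
polariton-polariton scattering. We prove that strong pumping removes
the bottleneck for every initial distribution, however strong the
collisions are. The fraction of polaritons above any fixed energy
tends to zero, and the density of states coupled to the band bottom
by phonons stays bounded. These bounds are uniform under refinement
of the energy grid. On a fixed grid the saturated population obeys an
exact sum rule that contains no collision rate and gives its
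dependence on photon lifetime, well width and detuning. A four-level
example shows that in a general trap collisions can instead sustain
the bottleneck at arbitrarily high density.
\end{abstract}
{\small\noindent{\it Keywords:} A. Semiconductors; D. Electron-phonon
interaction; D. Polariton kinetics}

\section{Introduction}

In a semiconductor microcavity, polaritons created at large wave
vector accumulate where the lower branch becomes steep
\cite{Tassone97}. Tartakovskii et al.\ saw this bottleneck disappear
at high excitation \cite{Tart}. Doan and Tran Thoai \cite{Doan}
reproduced the effect numerically with phonon scattering alone. They
noted that exciton-exciton scattering matters at such densities, and
expected their conclusion to survive it.

Collisions have since been included in many simulations
\cite{TY,Porras,Doan05,Kasprzak}. Depending on the parameters, these
find either condensation or a bottleneck that persists to high
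density. The condensate fraction in Boltzmann kinetics is commonly
expected to approach one \cite{Sarchi}, but we know of no proof with
collisions. Rigorous results exist for ideal bosons in a heat bath
\cite{Banyai} and for Fr\"ohlich's pumped model \cite{Duffield}. The
closest general theory is that of Vorberg et al.\ \cite{Vorberg}. An
asymptotic expansion for finitely many modes led them to ground-state
selection at strong pumping, and they left the interacting gas open.
Recent work treats an ideal gas in a harmonic trap \cite{Ikeda} and
mode competition in a Gross-Pitaevskii equation \cite{Saltykova}.

In this work we prove the suppression with the full collision term,
without assuming a thermalized reservoir or a stationary state. We
also derive the exact saturation law, and show that ground-state
selection does not extend to all interacting systems. The use of
entropy production to locate the particles is familiar from the
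isolated Bose gas \cite{EV}, and an energy balance was used for a
thermalized reservoir in Ref.~\cite{Porras}. The new step is an
inequality by which these two balances control the whole excited
population.

\section{Relaxation kinetics of interacting cavity polaritons}

As in Ref.~\cite{Doan}, we consider isotropic distributions on the
lower branch $\e(k)$, with $\e(0)=0$. As in Ref.~\cite{TY}, we use
energy shells $\e_i=ih$, $i=0,\dots,M$, up to a fixed cutoff $E=Mh$.
Shell $i$ has wave number $k_i$, $g_i$ states per unit area,
occupation $f_i$ and density $n_i=g_if_i$. The total density is $n$,
and $n_B$ is the density in a set $B$ of shells. The rate equations
are
\begin{equation}
\dot n_i=Pp_i-\gamma_in_i+\sum_{j>i}R_{ji}-\sum_{j<i}R_{ij}
+\sum_\alpha\nu_{\alpha i}R_\alpha .\label{rate}
\end{equation}
The pump has constant strength $P$, profile $p_i\ge0$ with
$\sum p_i=1$, and mean energy $\e_p=\sum p_i\e_i$. The decay rates
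$\gamma_i$ may vanish for dark states. The phonon flux from $j$ to
$i<j$ is
\begin{equation}
R_{ji}=w_{ij}g_ig_j\left[(N_{ij}+1)f_j(1+f_i)-N_{ij}f_i(1+f_j)\right],
\label{ph}
\end{equation}
where $w_{ij}=w_{ji}\ge0$ and $N_{ij}=(e^{\beta|\e_i-\e_j|}-1)^{-1}$.
The index $\alpha$ lists once each collision
$\{i,j\}\leftrightarrow\{l,m\}$ between distinct pairs of equal total
energy. Its flux is
\begin{equation}
R_\alpha=Q_\alpha\left[f_if_j(1+f_l)(1+f_m)-f_lf_m(1+f_i)(1+f_j)\right],
\label{col}
\end{equation}
with $Q_\alpha\ge0$ and
$\nu_{\alpha a}=\delta_{al}+\delta_{am}-\delta_{ai}-\delta_{aj}$.

We call two disjoint sets of shells {\it linked} if
$|\e_i-\e_j|w_{ij}\ge\lambda$ for all $i$ in one and $j$ in the
other. We need three properties of the rates. All constants in them,
including $\lambda$ and an energy $\e_b<E/2$, are positive and
independent of $h$.
\begin{itemize}
\item[(H1)] $d_-h\le g_i\le d_+h$, $0\le\gamma_i<\gamma_+$ and
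$\sum_{j>i}w_{ij}g_jN_{ij}\le\Gamma$. Also $\gamma_i\ge\gamma_-$ for
$\e_i\le\e_b$, and $\e_p\le E-\e_b$.
\item[(H2)] The intervals $[0,\e_b]$ and $[E-\e_b,E]$ are linked.
\item[(H3)] For each $\e>0$ there are $\zeta,Q_*>0$ such that
$Q_\alpha\ge Q_*h^3$ whenever the four energies lie in $[\e,E]$ and
differ by at most $\zeta$.
\end{itemize}
No upper bound on the collision rates is required.

The standard microcavity rates have these properties. The deformation
potential rate of Ref.~\cite{Doan} is
\begin{equation}
w_{ij}=\frac{x_i^2x_j^2}{\hbar\rho u^2}\;
\overline{\frac{\Delta^2}{q_z}A^2(q_z)D^2(q)\,\Theta(\Delta-q)},
\qquad
A(q_z)=\prod_{m\ge2}\Big[1-\Big(\frac{q_zL_z}{2\pi m}\Big)^2\Big].
\label{w}
\end{equation}
The bar is an angular average, $q=|\vec k_i-\vec k_j|$,
$\Delta=|\e_i-\e_j|/\hbar u$ and $q_z^2=\Delta^2-q^2$. Here $x_i$ is
the exciton Hopfield coefficient, $u$ the sound velocity, $\rho$ the
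mass density, $L_z$ the well width and $D(q)\neq0$ the exciton
deformation potential. We have written the form factor $A$ as an
Euler product. On the grid, the integrable singularities of angular
averages are capped at a fixed, arbitrarily large value.

The density of states is bounded above and below on $[0,E]$, and the
states near $k=0$ are radiative. So (H1) holds for small $\e_b$ if
the cutoff lies above the pump. By continuity, (H2) holds for small
$\e_b$ if $E>\hbar uk_M$ and the transition from $E$ to $0$ does not
fall on a zero of $A$.

For the usual contact interaction, the golden rule gives
$Q_\alpha\propto(x_ix_jx_lx_m)^2g_ig_jg_lg_mZ/h$, where
\[
Z=\overline{\delta^2(\vec k_i+\vec k_j-\vec k_l-\vec k_m)}
=\frac1{\pi^3}\int\frac{dy}{\sqrt{(y-a_-)(a_+-y)(y-b_-)(b_+-y)}} .
\]
Here $a_\pm=(k_i\pm k_j)^2$, $b_\pm=(k_l\pm k_m)^2$, and $y$ runs
over $[a_-,a_+]\cap[b_-,b_+]$. For nonzero wave numbers this interval
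has positive length if each is less than the sum of the other three.
The two factors belonging to its endpoints integrate to $\pi$, and
the other two are each at most $4k_M^2$. Hence
\begin{equation}
Z\ge(2\pi k_M)^{-2}.\label{Z}
\end{equation}
By a limit, the same holds if one wave number is zero. Four
sufficiently close energies in $[\e,E]$ have nearly equal wave
numbers, so (H3) follows.

We now derive the balances. Equation (\ref{rate}) preserves
$f_i\ge0$, and $\dot n=P-\sum\gamma_in_i$. Solutions therefore exist
for all times, with
\begin{equation}
n(t)\le n(0)+Pt,\qquad\liminf_{t\to\infty}n(t)\ge P/\gamma_+ .
\label{num}
\end{equation}
Collisions conserve ${\cal E}=\sum\e_in_i$, so that
\begin{equation}
\dot{\cal E}=\e_pP-\sum_i(\gamma_i\e_i+\chi_i)n_i-X,\qquad
X=\sum_{i<j}(\e_j-\e_i)w_{ij}n_in_j .\label{en}
\end{equation}
The cooling power of a lone polariton is
\begin{align}
\chi_i&=\sum_{j<i}(\e_i-\e_j)w_{ij}g_j(N_{ij}+1)
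-\sum_{j>i}(\e_j-\e_i)w_{ij}g_jN_{ij}\nonumber\\
&\ge-\Gamma(E-\e_i).\label{chi}
\end{align}
Linked sets $B,B'$ satisfy $n_Bn_{B'}\le X/\lambda$.

Let $s(f)=(1+f)\ln(1+f)-f\ln f$ and
$F=\beta{\cal E}-\sum g_is(f_i)$. Write each square bracket in
(\ref{ph}) and (\ref{col}) as $a-b$, and assign to it
$\Lambda=(a-b)\ln(a/b)\ge0$. Multiply (\ref{rate}) by
$\beta\e_i-\ln(1+1/f_i)$, sum over $i$, and use
$0\le f\ln(1+1/f)\le1$. This gives
\begin{equation}
\dot F\le\beta\e_pP+\sum_i\gamma_ig_i-\Dp-\Dc ,\label{free}
\end{equation}
where $\Dp=\sum_{i<j}w_{ij}g_ig_j\Lambda_{ij}$ and
$\Dc=\sum_\alpha Q_\alpha\Lambda_\alpha$.

Empty shells cause no difficulty. The solution is analytic in $t$,
and all losses from shell $i$ are proportional to $f_i$. So $f_i$ is
either positive for all $t>0$ or identically zero. In the second case
every process involving it has $a=b=0$, and we set $\Lambda=0$.

\section{Analytical results for kinetics of cavity polaritons}

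We fix the units once and write
$\langle y\rangle=\limsup_{t\to\infty}t^{-1}\int_0^ty\,dt'$. The
letters $C,c$ denote positive constants, independent of $P$ and of
the initial state, which may change from line to line. Choose any
energy $0<\e_L\le\e_b/2$. Let $L$ be the set of shells below it, and
put $n_>=n-n_L$.

\medskip\noindent{\bf Theorem 1 (suppression).} {\it Assume
(H1)--(H3), and let $J$ be any set of shells linked with $L$. For all
sufficiently small $h$, all $P\ge1$ and every initial state,
\begin{equation}
\langle n_>^2\rangle\le CP,\qquad\langle n_J\rangle\le C,\label{main}
\end{equation}
with $C$ independent of $h$. In particular
$\langle n_>/n\rangle\le CP^{-1/2}$. Stationary states exist, and as
$P\to\infty$ all of them obey
\begin{equation}
\sum_{j\notin L}n_j\min_{i\in L}\left[(\e_j-\e_i)w_{ij}\right]\le
\max_{i\in L}\left[(\e_p-\e_i)\gamma_i-\chi_i\right]+O(P^{-1/2}),
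\label{stat}
\end{equation}
again uniformly in $h$.}

\medskip\noindent{\it Proof.} Put $Y=\Dc+X+n$. We show in four steps
that $n_>^2+nn_J\le CY$ at late times, and then apply the balances.

{\it Step 1: a single collision.} For $a=f_1f_2(1+f_3)(1+f_4)$ and
$b=f_3f_4(1+f_1)(1+f_2)$ we claim that
\begin{equation}
f_1f_2\le\Lambda+2f_3(1+f_1+f_2).\label{key}
\end{equation}
The case $a=b=0$ is trivial. Otherwise let $y=\min(f_3,f_4)$ and
$z=y(1+f_1+f_2)/(f_1f_2)$. If $z\ge1$ the claim is immediate. If
$z<1$, then
\[
\frac ba=\frac{f_3f_4}{(1+f_3)(1+f_4)}\Big(1+\frac zy\Big)
\le\frac{y+z}{1+y}=1-\frac{1-z}{1+y}.
\]
Since $\ln(a/b)\ge1-b/a$ and $a\ge f_1f_2(1+y)^2$, we obtain
\[
\Lambda\ge a(1-b/a)^2\ge f_1f_2(1-z)^2\ge f_1f_2(1-2z),
\]
which implies (\ref{key}).

{\it Step 2: the gas cannot collect at the cutoff.} Let
$e_*=\lambda d_-\e_b$. By (H2), the first sum in (\ref{chi}) is at
least $e_*$ when $\e_i\ge E-\e_b$. Thus, for every $i$,
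\begin{equation}
\chi_i\ge e_*-(\Gamma+e_*/\e_b)(E-\e_i).\label{chi2}
\end{equation}
Set $\kappa=\gamma_++\Gamma+e_*/\e_b$ and $\xi=e_*/\kappa$, so that
$\xi\le\e_b\le E-\e_p$. For $V=En-{\cal E}$, Eqs.~(\ref{en}) and
(\ref{chi2}) give $\dot V\ge(E-\e_p)P+e_*n-\kappa V$. Since
$\dot n\le P$,
\[
\frac{d}{dt}(V-\xi n)\ge-\kappa(V-\xi n).
\]
Together with (\ref{num}), this shows that after a finite time
$V\ge\xi n/2$ and $n\ge P/(2\gamma_+)$. We consider only such times.

Let $U$ contain the shells above $E-\xi/4$, and let $I$ contain those
in neither $L$ nor $U$. Then $V\le E(n_L+n_I)+\xi n/4$, and therefore
\begin{equation}
n_L+n_I\ge\theta n,\qquad\theta=\xi/(4E).\label{theta}
\end{equation}

{\it Step 3: intermediate energies.} Take $\zeta,Q_*$ from (H3) with
$\e=\e_L/2$. Put $\eta=\frac15\min(\e_L,\xi/4,\zeta)$, let
$h\le\eta$, and set $r=\lfloor\eta/h\rfloor$. Starting at its lowest
shell, cover $I$ with consecutive blocks of $r$ shells. There are at
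most $2E/\eta+1$ blocks, because $rh\ge\eta/2$.

Let $B,B'$ be adjacent blocks, in either order. For $i,j\in B$ and
$l\in B'$ put $m=i+j-l$. The four energies lie in $[\e_L/2,E]$ and
differ by at most $5\eta$, so (H3) applies. Each collision arises
from at most two triples $(i,j,l)$. Multiply (\ref{key}) by $h^3$ and
sum over the triples. With $\phi_B=h\sum_{i\in B}f_i$, the result is
\[
rh\,\phi_B^2\le2\Dc/Q_*+2(rh)^2\phi_{B'}+4rh\,\phi_B\phi_{B'} .
\]
Now use $4\phi_B\phi_{B'}\le\phi_B^2/2+8\phi_{B'}^2$ and
$d_-\phi_B\le n_B\le d_+\phi_B$ to get
\begin{equation}
\phi_B^2\le16\,\phi_{B'}^2+CY .\label{chain}
\end{equation}
The first block lies in $[0,\e_b]$ and the last in $[E-\e_b,E]$. They
are linked, so the less populated of them has $n_B^2\le X/\lambda$.
Iterating (\ref{chain}) from that block gives $n_I^2\le CY$.

{\it Step 4: the remaining shells.} The sets $U$ and $L$ are linked.
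By (\ref{theta}),
\[
\theta n_U^2\le n_Un_L+n_Un_I\le
\frac X\lambda+\frac\theta2n_U^2+\frac{n_I^2}{2\theta},
\]
so $n_U^2\le CY$. Also $nn_J\le X/\lambda+n_>^2$. Hence
$n_>^2+nn_J\le CY$.

{\it Step 5: the balances.} For $\Phi={\cal E}+F$,
Eqs.~(\ref{en})--(\ref{free}) now give
\begin{equation}
\dot\Phi\le-c\,(n_>^2+nn_J)+C(P+n).\label{diff}
\end{equation}
In the last term write $n=n_L+n_>$ and use
$Cn_>\le cn_>^2/2+C^2/(2c)$. The number balance gives
$\langle n_L\rangle\le P/\gamma_-$. From (\ref{num}) and
$s(f)\le1+\ln(1+f)$ we have $\liminf\Phi(t)/t\ge0$. Averaging
(\ref{diff}) therefore yields $\langle n_>^2+nn_J\rangle\le CP$.
Since $n\ge P/(2\gamma_+)$, Eq.~(\ref{main}) and the bound on the
fraction follow.

To obtain a stationary state, add a small $\gamma'>0$ to every decay
rate. The simplex $n_i\ge0$, $n\le P/\gamma'$ is then invariant, and
it contains a stationary point by Brouwer's theorem. The bounds
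$n_L\le P/\gamma_-$ and $n_>^2\le CP$ do not depend on $\gamma'$, so
a subsequence converges to a stationary state as $\gamma'\to0$.

In any stationary state $P=\sum\gamma_in_i$, and (\ref{en}) becomes
$X=\sum_i[(\e_p-\e_i)\gamma_i-\chi_i]n_i$. Each bracket is at most
$E(\gamma_++\Gamma)$. Keep in $X$ only the pairs $i\in L$,
$j\notin L$, and divide by $n_L$. Since $n_>/n_L=O(P^{-1/2})$, this
gives (\ref{stat}). $\square$

\medskip
On a fixed grid we can take $L=\{0\}$, and (\ref{stat}) becomes an
equality. In the next statement, constants and error terms may depend
on the grid.

\medskip\noindent{\bf Theorem 2 (saturation law).} {\it Fix a grid
with $\gamma_0>0$, $\e_p<E$ and $w_{0j}>0$ for all $j\ge1$. Let
$Q_\alpha>0$ for the collisions
$\{i,i\}\leftrightarrow\{i-1,i+1\}$, $0<i<M$. For $P\ge1$, every
solution satisfies, at all sufficiently late times,
\begin{equation}
\sum_{j\ge1}n_j\le C,\qquad|n_0-P/\gamma_0|\le C .\label{point}
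\end{equation}
Moreover, as $P\to\infty$,
\begin{align}
\Big\langle\sum_{j\ge1}\e_jw_{0j}g_j(f_j-N_{0j})\Big\rangle
&=\gamma_0\e_p+O(1/P),\label{sum}\\
\Big\langle\sum_{j\ge1}w_{0j}g_j
\frac{(f_j-N_{0j})^2}{f_j+N_{0j}+2f_jN_{0j}}\Big\rangle
&\le\tfrac12\beta\gamma_0\e_p+O(1/P).\label{therm}
\end{align}}

\noindent{\it Proof.} Take $L=\{0\}$ and $J=\{1,\dots,M\}$. Equation
(\ref{chi2}) holds with $e_*=Ew_{0M}g_0$ and $\e_b=\min(h,E-\e_p)$,
so Step 2 applies with $U=\{M\}$. In place of Step 3,
Eq.~(\ref{key}) gives $n_i^2\le C(Y+n_in_{i-1})$ for $0<i<M$. As
$n_0n_1\le CX$, induction on $i$ gives $n_I^2\le CY$. Step 4 and
Eq.~(\ref{diff}) are unchanged. Thus $\dot\Phi\le n(C-cn_>)$ at late
times.

Let $\Psi=\Phi+g_0s(n/g_0)$. The time derivative of the added term is
at most $g_0P/n\le2g_0\gamma_+$. Since $s$ is increasing and concave
with $s(0)=0$,
\[
0\le s(n/g_0)-s(f_0)\le s(n_>/g_0).
\]
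Also $hn_>\le{\cal E}\le En_>$, while $s$ grows only logarithmically.
Hence $cn_>-C\le\Psi\le C(n_>+1)$, and $\dot\Psi\le n(C-c\Psi)$. This
bounds $\Psi$, and so $n_>$, at late times. Then
$\dot n=P-\gamma_0n+O(1)$, which completes (\ref{point}).

Inserting (\ref{point}) in (\ref{en}) gives
\[
\dot{\cal E}=\e_pP-\frac P{\gamma_0}
\sum_{j\ge1}\e_jw_{0j}g_j(f_j-N_{0j})+O(1).
\]
Since $\cal E$ is bounded, the time average is (\ref{sum}). Finally,
(\ref{free}) gives $\langle\Dp\rangle\le\beta\e_pP+C$. Keep only the
pairs $(0,j)$, for which $a/f_0=(N_{0j}+1)f_j+O(1/P)$ and
$b/f_0=N_{0j}(1+f_j)$. The inequality $\Lambda\ge2(a-b)^2/(a+b)$ then
gives (\ref{therm}). $\square$

\medskip
No collision rate appears in (\ref{sum}) or (\ref{therm}). The second
relation shows that the saturated distribution approaches the Bose
distribution at the lattice temperature as the polariton lifetime
grows.

We now apply the results to the GaAs cavity of Ref.~\cite{Doan}. It
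has exciton energy 1.3955 eV, exciton mass $0.197\,m_0$, refractive
index 3.07, Rabi splitting $\hbar\Omega=4.8$ meV and
$\hbar u=3.17$ meV\,nm. We take a detuning $-1\le\delta\le0$ meV.

The lower branch is a minimum of functions concave in $k^2$, so
$\sigma(k)=d\e/d(k^2)$ decreases with $k$. In eV\,nm$^2$, the
dispersion gives $\sigma(0)<900$, and $\sigma>500,\ 14,\ 0.5$ at
$k=0.001,\ 0.004,\ 0.01$ nm$^{-1}$ respectively. Also $\sigma>0.19$
throughout. The bound $\e\ge k^2\sigma(k)$ and the monotonicity of
$\e$ then give $\e>\hbar uk$ for $\e\ge0.1\ \mu$eV.

Let $E<4\pi\hbar u/L_z$, which is 6.6 meV for $L_z=6$ nm. The pump of
Ref.~\cite{Doan} lies at or below about 3.4 meV. All energies from
$0.1\ \mu$eV to $E$ then couple to $k=0$. For small $\e_L$ they can
all be included in the saturated set $J$ of Theorem 1. Furthermore,
$\e(2k)-\e(k)\ge3k^2\sigma(2k)>\min\{\e(k),6\ \mu{\rm eV}\}$. Thus
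$k_{i+1}<2k_i$ for $i\ge1$ and $h\le5\ \mu$eV. By (\ref{Z}),
Theorem 2 applies at least for $0.1\le h\le5\ \mu$eV.

Let $w_p$ be the rate (\ref{w}) between the energies $0$ and $\e_p$.
Dividing (\ref{sum}) by $\e_pw_p$ defines a weighted excess density
$n_{\rm sat}$, in which a polariton at the pump energy counts once.
With $\gamma_0=(1-x_0^2)/\tau_c$, where $\tau_c$ is the photon
lifetime, its limit is
\begin{equation}
n_{\rm sat}=\frac{\gamma_0}{w_p}
=\frac{\hbar\rho u^2q_z}{\tau_c\,x_p^2\Delta^2A^2(q_z)D^2(k_p)}
\left(\frac{\sqrt{\delta^2+\hbar^2\Omega^2}-\delta}{\hbar\Omega}\right)^2 .
\label{nsat}
\end{equation}
This is the density at which phonon gain alone would balance the
loss. With the energy weight of (\ref{sum}), it remains exact for
collisions of any strength.

Equation (\ref{nsat}) contains the three trends found numerically in
Ref.~\cite{Doan}. It is proportional to $1/\tau_c$. It increases with
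$L_z$, by the product form of $A$. For an excitonic pump, where
$x_p\simeq1$ and $q_z\simeq\Delta$, it also increases with $-\delta$:
the last factor grows faster than $\e_p$, and $A$ decreases.

For a comparison of scales, take $\rho=5300$ kg/m$^3$,
$k_p=0.05$ nm$^{-1}$, $|D(k_p)|\simeq18.8$ eV and $\tau_c=50$ ps. For
$L_z=6$ nm and $\delta=-1$ meV, Eq.~(\ref{nsat}) gives
$1.8\times10^{10}$ cm$^{-2}$. Reference \cite{Doan} found a
bottleneck at $7.8\times10^9$ cm$^{-2}$ and its suppression at
$5.1\times10^{10}$ cm$^{-2}$. For $L_z=3$ nm and $\delta=-0.25$ meV
the formula gives a value about four times lower, compared with the
reported factor of about three.

The theorems use the fact that two polaritons of equal energy can
scatter to neighbouring energies. In a trap this process may be
nonresonant, and the conclusion can then fail.

\medskip\noindent{\bf Theorem 3 (persistent bottleneck).} {\it
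Consider (\ref{rate}) for four levels
$(\e_0,\e_1,\e_2,\e_3)=(0,1,3,4)$, with $g_i=1$,
$w_{ij}=|\e_i-\e_j|$, $\gamma_i=40$ and $p_3=1$. Let the only
resonant collision, $\{0,3\}\leftrightarrow\{1,2\}$, have rate $Q$.
For $Q=0$ the time-averaged excited population is bounded uniformly
in $P$. For $Q=1$ and all sufficiently large $\beta$ and $P$, there
is an asymptotically stable stationary state with $f_1=P/40+O(1)$ and
$f_0=O(1)$.}

\medskip\noindent{\it Proof.} For $Q=0$ we have
$\dot f_0/f_0\ge\sum_{j\ge1}w_{0j}(f_j-N_{0j})-40$. Since $f_0$ is
bounded in time, averaging gives the first claim. This is the usual
gain clamping.

For $Q=1$, the equation $\dot n=P-40n$ decouples and is stable. Set
$n=P/40$, eliminate $f_1=n-f_0-f_2-f_3$, and use the time variable
$nt$. The remaining equations are polynomial in $1/n$ and the
$N_{ij}$. When these parameters vanish, they read
\[
f_0'=1+f_0-R,\qquad f_2'=-2f_2+R,\qquad f_3'=40-3f_3-R,
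\]
with $R=f_0f_3-f_2(1+f_0+f_3)$. The point $(f_0,f_2,f_3)=(3,2,12)$
has $R=4$ and is stationary. Its Jacobian is
\[
\begin{pmatrix}-9&16&-1\\10&-18&1\\-10&16&-4\end{pmatrix},
\]
with characteristic polynomial $z^3+31z^2+84z+4$. By the
Routh-Hurwitz criterion, all roots have negative real part. The
implicit function theorem continues this stable point to small $1/n$
and $N_{ij}$. $\square$

\medskip
These results concern the rate equations with a fixed dispersion and
a finite cutoff. The constants produced by Step 3 are far from
optimal. We do not claim that a given sample reaches the asymptotic
regime before strong coupling is lost.

In conclusion, strong pumping suppresses the bottleneck in the
isotropic kinetics with phonons and polariton-polariton collisions,
for every initial state and uniformly in the energy grid. On a fixed
grid, a sum rule that is independent of the collisions determines the
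weighted population left above the ground state. In a discrete
spectrum without the near-elastic collision channels, collisions can
preserve a bottleneck that phonons alone would remove.

\end{document}
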